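# Limits on the Gravitomagnetic Field of Rotating Superconductors and Superfluids from Action and Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rotating superconductors and superfluids have been conjectured to generate large gravitomagnetic fields, which would explain the 92 ppm excess of the Cooper-pair mass measured by Tate et al. Direct searches limit such fields to $4\times10^{-11}$ of the angular velocity $\omega$ for niobium and to $3\times10^{-10}$ for superfluid helium. We show that if action equals reaction, a source of an anomalous long-range field must respond anomalously to the moving Earth. Published Gravity Probe B data then limit the field of its niobium-coated gyroscopes to $2\times10^{-29}\,\omega$. Superfluid Sagnac measurements limit that of a helium sample of 10 cm radius to $2\times10^{-18}\,\omega$. We also derive the zero-flux condition with the SQUID pickup loop included, and find that the gravitomagnetic flux cancels except for a term quadratic in the penetration depth. A long-range field of the proposed kind changes the measured mass by less than one part in $10^{32}$. An additive field of shorter range, which gyroscopes could miss, cannot explain the excess within the weak-field regime.

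**Introduction**

A superconductor turning with angular velocity $\vec\omega$ fills with a magnetic field, the *London moment* [1]. The effect follows from the relation between the condensate phase $\theta$ and the canonical momentum, to which DeWitt [2] added a gravitational term:

$$\hbar\nabla\theta=m\vec v_s+q\vec A+m\vec A_g. \tag{1}$$

Here $m$, $q$ and $\vec v_s$ are the mass, charge and velocity of a Cooper pair, and $\vec A$ and $\vec A_g$ are the vector potentials of the magnetic field $\vec B$ [T] and the gravitomagnetic field $\vec B_g$ [rad.s$^{-1}$]. In general relativity, matter of density $\rho$ and velocity $\vec v$ produces

$$\nabla\times\vec B_g=\sigma_0\vec v,\qquad \sigma_0=-\frac{16\pi G\rho}{c^2}, \tag{2}$$

and $|\sigma_0|$ is only $3.2\times10^{-22}$ m$^{-2}$ for niobium.

Tajmar and de Matos [3] suggested that quantum materials couple far more strongly. They asked whether the last term of Equ. (1) could reconcile the Cooper-pair mass measured by Tate et al [4], $1.000084(21)$ times twice the electron mass, with the predicted $0.999992$. Their later work proposed $|B_g|=2\omega\,\Delta m/m$ [5] and a graviton mass inside the superconductor [6].

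Searches with optical gyroscopes followed [7-9], the most sensitive giving the limits quoted in the abstract [9]. Gravity Probe B was first thought to be insensitive to the effect [5], and was later examined for torques of its gyroscopes on one another [7]. Bambi [10] argued from binary pulsars against enhancements above about $10^5$ in neutron-star matter, which leaves laboratory materials open.

In this paper we answer the question of [3] and lower these limits, using published measurements only. From here on $\vec A_g$ denotes the anomalous potential, which is absent in the normal state and linear in the velocity of its source. We make two assumptions:

(i) The potential acts on all matter as in Equ. (1), adding $M\vec u\cdot\vec A_g$ to the Lagrangian of a mass $M$ with velocity $\vec u$.

(ii) The source and the masses it acts on obey a common Lagrangian, invariant under uniform boosts.

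We call the field *long-ranged* if $\nabla\times\vec B_g=0$ outside the moving quantum material, whatever happens inside. This is the situation considered in [5, 6, 8].

**Rotating Superconductors**

Consider a ring with lattice velocity $\vec v=\vec\omega\times\vec x$, a thin pickup loop $P$ at rest, and any superconducting shields, where $\vec v=0$. Let $D$ denote the ring and the shields. We write $m\vec a$ for the anomalous term in the momentum, so that $\vec a=\vec A_g$ in Equ. (1). The supercurrent $\vec j=qn_s(\vec v_s-\vec v)$ then obeys

$$\mu_0\lambda^2\vec j=\frac{\hbar}{q}\nabla\theta-\vec A-\frac mq(\vec v+\vec a), \tag{3}$$

where $n_s$ is the pair density and $\lambda$ the penetration depth. Wherever the current vanishes inside a thick ring, the curl of Equ. (3) gives the extended London moment of [3],

$$\vec B+\frac mq\vec B_g=-\frac{2m}{q}\vec\omega. \tag{4}$$

The pickup loop, however, also carries Cooper pairs. Its fluxoid condition involves the same combination of fields [2, 11], so the SQUID responds to

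$$F=\oint_P\Big(\vec A+\frac mq\vec a\Big)\cdot d\vec l. \tag{5}$$

We evaluate $F$ with no current in $P$, since by linearity that current affects only the gain. The SQUID thus senses the whole left-hand side of Equ. (4), and cannot separate $\vec B_g$ from $\vec B$.

To find $F$ for a ring of any thickness, we introduce an auxiliary state. In it the ring is at rest, $\vec a=0$, all winding numbers vanish, and a unit current is driven round $P$. Let $\vec J$ be its total current density, including $P$, and $\vec A'$ its vector potential. In $D$ we have

$$\mu_0\lambda^2\vec J=\nabla\chi-\vec A', \tag{6}$$

with $\chi$ single-valued. The symmetry of the Biot-Savart law gives $\int\vec J\cdot\vec A\,dV=\int\vec j\cdot\vec A'\,dV$. The gradient in Equ. (6) drops out of the right-hand side, because $\vec j$ is conserved and confined to $D$. Hence

$$\oint_P\vec A\cdot d\vec l+\int_D\vec J\cdot\vec A\,dV=-\int_D\mu_0\lambda^2\,\vec j\cdot\vec J\,dV. \tag{7}$$

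On inserting Equ. (3), the two volume integrals of $\vec J\cdot\vec A$ cancel. Let $i$ be the auxiliary current round the ring and $n$ the ring's winding number in the actual state. Then $\int_{ring}\vec J\cdot\nabla\theta\,dV=2\pi ni$, while the shields contribute a constant. Defining the effective area $S$ by $\int\vec J\cdot\vec v\,dV=2\omega Si$, we obtain

$$F=\frac mq\Big(2\omega Si+\int\vec J\cdot\vec a\,dV\Big)-\frac hq\,ni+\text{const}. \tag{8}$$

The flux nulls for successive $n$ are therefore separated by a frequency $\Delta\nu$ with

$$\frac{\hbar}{m}=2S\,\Delta\nu\,(1+\delta),\qquad \delta=\frac{\int\vec J\cdot\vec a\,dV}{\int\vec J\cdot\vec v\,dV}. \tag{9}$$

The measured mass is $m(1+\delta)$, and Tate's result requires $\delta=(92\pm21)\times10^{-6}$. The zero-flux condition of [3, 5] is recovered if the numerator is restricted to the ring, which omits the pickup loop.

We take the conductors to be coaxial, with $r$ the distance from the axis. Equ. (6) and Ampère's law then give, in the meridional plane,

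$$-\nabla\cdot\Big[\frac{\nabla(rA')}{\mu_0r}\Big]+\frac{A'}{\mu_0\lambda^2}=J_P\ge0, \tag{10}$$

where $1/\lambda^2=0$ outside $D$. Since $rA'$ vanishes on the axis and at infinity, the maximum principle gives $A'\ge0$. So $J=-A'/\mu_0\lambda^2$ has one sign throughout the ring, and $S$ is a weighted mean of $\pi r^2$ over it.

Now let the field be long-ranged, so that $\vec s=\nabla\times\vec B_g$ is confined to the ring. We integrate twice by parts and use Equ. (6) with $\nabla\cdot\vec s=0$:

$$\int\vec J\cdot\vec A_g\,dV=\frac1{\mu_0}\int\vec A'\cdot\vec s\,dV=-\int_{ring}\lambda^2\,\vec J\cdot\vec s\,dV. \tag{11}$$

Writing $\vec s=\sigma\vec v$, with any profile and strength of $\sigma$, we arrive at

$$\delta=-\langle\sigma\lambda^2\rangle, \tag{12}$$

where the average over the ring has the positive weight $|\vec J\cdot\vec v|$. The gravitomagnetic flux has cancelled from the signal, leaving a local term. Similarly, a field in any fixed ratio to $\vec B$ only rescales $\mu_0$ for the combination $\vec A+(m/q)\vec A_g$, and gives $\delta=0$.

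Tate's ring has radius $R\approx25$ mm, width $w=20$ µm and thickness $d=40$ nm, and we take $\lambda\approx100$ nm. Omitting the pickup loop would give $\delta\approx\sigma wd\ln(R/w)/2\pi$, which is about a hundred times too large and has the wrong sign. We bound $\sigma$ in the next section.

A field of short range would reach neither the pickup loop nor an external gyroscope, so it needs a separate argument. It is known that boost invariance ties gravitomagnetism to the static metric [12]. Suppose that the volume elements of the ring contribute additively and isotropically.

An element $d^3y$ at rest then perturbs the metric, after a change of coordinates, by $K(|\vec x-\vec y|)\,\delta_{ij}\,d^3y$ plus a multiple of the Minkowski metric. We drop the latter, which produces a static force but no gravitomagnetic field. Boosting each element to its velocity $\vec v(\vec y)$ gives, for a slow test mass,

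$$L=\frac M2\,u^2+\frac M2\int K(|\vec x-\vec y|)\,|\vec u-\vec v(\vec y)|^2\,d^3y. \tag{13}$$

The momentum is $M(\vec u+\psi\vec u+\vec A_g)$, where $\psi=\int K\,d^3y$ and $\vec A_g=-\int K\vec v\,d^3y$.

For a Cooper pair, the part $\psi(\vec v_s-\vec v)$ only rescales $\lambda$. The spatial metric also modifies the permeability in Equ. (10). These changes alter $\vec J$, but neither its sign nor the derivation of Equ. (9). The ring's radius is held fixed by its rotor, and the static $\psi$ of conductors at rest belongs to the background in which $S$ is measured. What remains is

$$\vec a(\vec x)=\psi\vec v+\vec A_g=\int_{ring}K(|\vec x-\vec y|)\,[\vec v(\vec x)-\vec v(\vec y)]\,d^3y. \tag{14}$$

Only relative velocities appear. A contact field $\vec A_g=\vec v\,\Delta m/m$, which seems to give the required mass excess, is cancelled exactly.

To bound Equ. (14) for every range, let $K$ have one sign and let $|K|$ be non-increasing, as for any Yukawa potential. Let $\ell_0$ be the largest distance from a point of the ring to a point of any conductor, and put

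$$\Psi=\int_{|\vec x|<\ell_0}|K|\,d^3x. \tag{15}$$

This is the size of the metric perturbation at the centre of a niobium ball of radius $\ell_0$.

On this ball, $|K|$ is a positive superposition of step kernels, each equal to 1 up to a distance $\ell\le\ell_0$ and to 0 beyond. Both $\vec a$ and $\Psi$ are additive, so it suffices to treat one step, for which $\Psi=4\pi\ell^3/3$. A circle meets a ball of radius $\ell$ in an arc no longer than $2\pi\ell$. The part of the ring within distance $\ell$ of $\vec x$ therefore has volume at most $\min(\Psi,2\pi\ell wd)$.

If $\vec x$ lies in the ring, $\vec a$ is azimuthal and

$$\frac{a}{\omega r}=\int_{ring,\;|\vec x-\vec y|<\ell}\Big[\frac{r-r'}{r}+\frac{r'}{r}(1-\cos\varphi)\Big]d^3y, \tag{16}$$

where $r'$ and $\varphi$ are the radius and relative azimuth of $\vec y$, and $R\le r,r'\le R+d$. The first term is at most $d/R$ in magnitude. The second is at most $\ell^2/2R^2$, because $|\vec x-\vec y|^2\ge2rr'(1-\cos\varphi)$. Thus $|a|/\omega r\le\Psi\,(d/R+3wd/4R^2)$.

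If $\vec x$ lies on a conductor at rest, at least a distance $b$ from the ring, then $\vec a=0$ unless $\ell>b$. In that case

$$|\vec a|\le\omega(R+d)\,2\pi\ell wd\le\omega(R+d)\,\Psi\,\frac{3wd}{2b^2}.$$

Inserting both estimates in Equ. (9) gives

$$|\delta|\le\Psi\Big(\frac dR+\frac{3wd}{4R^2}+\frac{3\xi wd}{2b^2}\Big),\qquad \xi=\frac{(R+d)\int_{rest}|\vec J|\,dV}{\int_{ring}r|\vec J|\,dV}. \tag{17}$$

For a nearby loop, $\xi$ is about the ratio of the ring's self-inductance to the mutual inductance. A coplanar loop at $b=1$ mm has $\xi\approx3$, and $\xi/b^2$ falls as the loop is moved away. We adopt $\xi/b^2\le10$ mm$^{-2}$ as a generous estimate, not as a figure reported in [4], and find

$$|\delta|\le1.4\times10^{-5}\,\Psi. \tag{18}$$

An amplitude $\Psi=\Delta m/m$ then gives $|\delta|<2\times10^{-9}$. Explaining the excess would take $\Psi\gtrsim6$, and even a gap of 0.1 mm would require $\Psi\gtrsim0.5$. The metric inside bulk niobium would have to change by order unity at the superconducting transition, so no weak field of this class can account for the measurement.

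**Orbiting Superconductors**

The gyroscopes of Gravity Probe B were quartz spheres of radius $R_0=19$ mm, coated with $d_0=1.25$ µm of superconducting niobium [7, 13]. Their drift has been used to limit general anomalous torques [14]. We now turn it into a limit on the field they *generate*. The idea is the gravitomagnetic counterpart of the equality of active and passive mass [15].

Outside a sphere, the only decaying field that is free of curl and divergence, linear in $\vec\omega$ and rotationally covariant is a dipole. Any long-range anomalous field of a gyroscope at $\vec x$ can therefore be written, in its rest frame, as

$$\vec A_g(\vec y)=-\epsilon\,\frac{2GI}{c^2}\,\frac{\vec\omega\times(\vec y-\vec x)}{|\vec y-\vec x|^3}. \tag{19}$$

Here $I$ is the rotor's moment of inertia, which we take to have its ordinary value. The number $\epsilon$ is the ratio of the anomalous to the classical dipole, and it absorbs all unknown physics of the coating. With a quartz density of 2200 kg.m$^{-3}$, the largest exterior field, at the poles, is

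$$|B_g|=|\epsilon|\,\frac{4GI}{c^2R_0^3}\,\omega=4.0\times10^{-27}\,|\epsilon|\,\omega. \tag{20}$$

By assumption (i), this field acts on every mass element of the Earth. Let $\rho_E$ and $\vec u$ be the Earth's density and velocity field, and $\vec V$ the orbital velocity of the gyroscope. By boost invariance, the interaction at first order in $\vec\omega$ is

$$L_{int}=\int\rho_E\,(\vec u-\vec V)\cdot\vec A_g\,d^3y=\frac\epsilon2\,I\,\vec\omega\cdot\vec B_E, \tag{21}$$

where permuting the triple product gives

$$\vec B_E=-\frac{4G}{c^2}\int\rho_E\,\frac{(\vec y-\vec x)\times(\vec u-\vec V)}{|\vec y-\vec x|^3}\,d^3y=-\frac4{c^2}\,\vec V\times\nabla U-2\vec\Omega_{LT}. \tag{22}$$

Here $U>0$ is the Newtonian potential and $\vec\Omega_{LT}$ is the usual frame-dragging precession rate. Thus $\vec B_E$ is the Earth's classical gravitomagnetic field as seen from the gyroscope.

By assumption (ii), the same $L_{int}$ governs the gyroscope. Consider $L=I\omega^2/2+L_{int}$. Under a small rotation $\vec\alpha(t)$, the angular velocity varies by $\dot{\vec\alpha}+\vec\alpha\times\vec\omega$. Stationarity of the action gives $\dot{\vec\Pi}=\vec\omega\times\vec\Pi$ with $\vec\Pi=\partial L/\partial\vec\omega$, that is,

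$$\dot{\vec\omega}=-\frac\epsilon2\,\vec B_E\times\vec\omega-\frac\epsilon2\,\dot{\vec B}_E. \tag{23}$$

The last term is periodic over the orbit and causes no drift. The first adds to Schiff's precession [16], whose geodetic part is $\vec\Omega_{geo}=(3/2c^2)\,\vec V\times\nabla U$. The total rate is

$$\vec\Omega=\Big(1+\frac43\epsilon\Big)\vec\Omega_{geo}+(1+\epsilon)\,\vec\Omega_{LT}. \tag{24}$$

The measured geodetic drift is $-6601.8\pm18.3$ mas/yr, against a prediction of $-6606.1$ mas/yr [13]. The Sun's share, about 7 mas/yr, is negligible here. We obtain

$$\epsilon=(-0.5\pm2.1)\times10^{-3}, \tag{25}$$

or $|\epsilon|<4.7\times10^{-3}$ at two standard deviations. The frame-dragging drift, $-37.2\pm7.2$ mas/yr against $-39.2$ mas/yr, gives the weaker independent check $|\epsilon|<0.5$. Equ. (20) now yields

$$|B_g|<2\times10^{-29}\,\omega. \tag{26}$$

For a London-type field, whose strength does not depend on the size of the sample, this is eighteen orders of magnitude below the direct limit [9].

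It was argued in [5] that the anomaly drops out of this experiment because it multiplies the spin by $1+2\Delta m/m$. By Equ. (20), however, the proposed field has $|\epsilon|\approx5\times10^{22}$. It is this dipole that enters $L_{int}$.

We can also bound the source. For $\vec s=\sigma(r)\,\vec\omega\times\vec x$, with $r$ now the spherical radius, put $\vec A_g=f(r)\,\vec\omega\times\vec x$. Then $f''+4f'/r=-\sigma$, whose regular decaying solution is

$$f(r)=\frac13\int\frac{\sigma(r')\,r'^4}{\max(r,r')^3}\,dr'. \tag{27}$$

If $\sigma$ has one sign, the uniform field inside the coating equals the polar field outside, up to a relative correction of order $d_0/R_0$. Equ. (26) then holds in the interior too. Matching Equ. (27) to Equ. (19) gives, for the mean value of $\sigma$ in the coating,

$$|\sigma|=\frac{6GI\,|\epsilon|}{c^2R_0^4\,d_0}<1.2\times10^{-21}\ \text{m}^{-2}. \tag{28}$$

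This is less than four times the classical value for niobium in Equ. (2). If $\sigma$ is a material constant, a solid ball of radius $R_1$ has the largest field $|\sigma|\omega R_1^2/3$. For $R_1=10$ cm this is below $4\times10^{-24}\,\omega$, still thirteen orders of magnitude under the direct limit.

For Tate's ring, Equs. (12) and (28) give

$$|\delta|<1.2\times10^{-35}. \tag{29}$$

The companion term $\psi\vec v$ of Equ. (14), with $K=-\sigma/4\pi|\vec x-\vec y|$, adds less than $2\times10^{-33}$. The conclusion does not depend on $\sigma$ being the same in both films. Even if the source of an entire gyroscope coating were packed into Tate's ring, Equ. (12) would give $|\delta|<10^{-30}$.

**Rotating Superfluids**

The same reasoning applies to helium. Suppose that a superfluid of density $\rho_s$ generates an additional long-range field, $\eta$ times the classical one, so that $K=4G\eta\rho_s/c^2|\vec x-\vec y|$ in Equ. (13). We sum that Lagrangian over the mass elements of the Earth and differentiate with respect to the superfluid velocity. A particle of mass $m$, which is an atom in $^4$He and a pair in $^3$He, then has momentum $m(\vec v_s+\vec a)$ with

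$$\vec a(\vec x)=\eta\,\frac{4G}{c^2}\int\rho_E\,\frac{\vec v_s(\vec x)-\vec u(\vec y)}{|\vec x-\vec y|}\,d^3y. \tag{30}$$

An interferometer fixed to the ground turns with the Earth at $\vec\omega_E$. Flow relative to the vessel only has its inertia rescaled, so the Sagnac offset is found by putting $\vec v_s-\vec u=\vec\omega_E\times(\vec x-\vec y)$. With $\vec e$ the unit vector along $\vec x-\vec y$, the curl is

$$\nabla\times\vec a=\eta\,\mathsf T\,\vec\omega_E,\qquad \mathsf T=\frac{4G}{c^2}\int\rho_E\,\frac{\mathsf 1+\vec e\,\vec e}{|\vec x-\vec y|}\,d^3y. \tag{31}$$

All eigenvalues of $\mathsf T$ are at least $4U/c^2=2.8\times10^{-9}$. For a spherical Earth, every horizontal direction is a principal axis, with a common eigenvalue $T_h$. A loop with horizontal area vector $\vec S$ therefore shows the phase

$$\Delta\theta=\frac{2m}{\hbar}\,\vec\omega_E\cdot\vec S\,\Big(1+\frac{\eta T_h}{2}\Big). \tag{32}$$

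The Sun and more distant masses add to $T_h$ with the same sign, so omitting them is conservative.

Simmonds et al [17] confirmed the ordinary phase in $^3$He within 10%, and Avenel et al [18] measured the Earth's rotation in $^4$He to better than 1%. Allowing 10% for both, we find $|\eta|<7.2\times10^7$. A ball of $^4$He with radius $R_1=10$ cm and density 145 kg.m$^{-3}$, in rigid rotation on average, then has

$$|B_g|\le|\eta|\,\frac{16\pi G\rho}{3c^2}\,R_1^2\,\omega<2\times10^{-18}\,\omega. \tag{33}$$

The bound for $^3$He is smaller in proportion to its density. Equ. (33) lies eight orders of magnitude below the direct limit [9], and the $^3$He data alone, which were thought too coarse to be informative [3], reach the same level.

**Conclusion**

Under assumptions (i) and (ii), existing measurements confine the anomalous long-range gravitomagnetic coupling of superconducting niobium to less than four times the classical one. They also lower the limit for superfluid helium by eight orders of magnitude. These bounds need the field to extend over the size of the Earth, which the direct searches do not.

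The gravitomagnetic term does not explain Tate's result in either class of models treated here. A long-range field falls short by more than twenty-five orders of magnitude, and an additive field with a monotone kernel of any range would have to be strong. Fields that violate the two assumptions, or that belong to neither class, are not covered. The mass excess itself remains unexplained, and a repetition of the Cooper-pair mass measurement appears more promising than further gyroscope searches for a long-range field.

**References**

[1] F. London, *Superfluids*, Vol. I, Wiley, 1950.

[2] B. S. DeWitt, Phys. Rev. Lett. **16**, 1092 (1966).

[3] M. Tajmar and C. J. de Matos, Physica C **385**, 551 (2003), gr-qc/0203033.

[4] J. Tate, B. Cabrera, S. B. Felch and J. T. Anderson, Phys. Rev. Lett. **62**, 845 (1989); J. Tate, S. B. Felch and B. Cabrera, Phys. Rev. B **42**, 7885 (1990).

[5] M. Tajmar and C. J. de Matos, Physica C **420**, 56 (2005), gr-qc/0406006.

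[6] C. J. de Matos and M. Tajmar, Physica C **432**, 167 (2005), cond-mat/0602591.

[7] M. Tajmar, F. Plesescu, B. Seifert, R. Schnitzer and I. Vasiljevich, arXiv:0707.3806.

[8] R. D. Graham et al, Physica C **468**, 383 (2008).

[9] M. Tajmar, Supercond. Sci. Technol. **24**, 125011 (2011).

[10] C. Bambi, arXiv:0710.2042.

[11] B. J. Ahmedov and N. I. Rakhmatov, Found. Phys. **33**, 625 (2003), gr-qc/0608036.

[12] K. Nordtvedt, Int. J. Theor. Phys. **27**, 1395 (1988).

[13] C. W. F. Everitt et al, Phys. Rev. Lett. **106**, 221101 (2011).

[14] W.-T. Ni, Phys. Rev. Lett. **107**, 051103 (2011).

[15] H. Bondi, Rev. Mod. Phys. **29**, 423 (1957). On anomalous gravitomagnetic moments see I. Yu. Kobzarev and L. B. Okun, Sov. Phys. JETP **16**, 1343 (1963).

[16] L. I. Schiff, Phys. Rev. Lett. **4**, 215 (1960).

[17] R. W. Simmonds, A. Marchenkov, E. Hoskinson, J. C. Davis and R. E. Packard, Nature **412**, 55 (2001).

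[18] O. Avenel, P. Hakonen and E. Varoquaux, Phys. Rev. Lett. **78**, 3602 (1997).
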